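\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\dl}{\underline{\dim}_{\rm loc}}
\newcommand{\du}{\overline{\dim}_{\rm loc}}
\newcommand{\El}{\underline E}
\newcommand{\Eu}{\overline E}
\newcommand{\vl}{\underline v}
\newcommand{\wl}{\underline w}
\newcommand{\rl}{\underline r}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

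\title[Joint spectrum of inverse measures]{The joint spectrum of local dimensions for inverse measures of random weak Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu_\omega$ be the inverse of a random weak Gibbs measure $\mu_\omega$ carried by a random $C^1$ attractor in the line. For all real $\alpha\le\beta$, we find the Hausdorff and packing dimensions of the set where $\nu_\omega$ has lower local dimension $\alpha$ and upper local dimension $\beta$. Nothing is assumed about the Lebesgue measure of the attractor or the sign of the potential. The answer is not determined by the $L^q$-spectrum: it also involves the largest local dimension of $\mu_\omega$ at an endpoint of a gap of the attractor. We deduce that $\nu_\omega$ obeys the multifractal formalism whenever this number is positive. When it vanishes the formalism can fail, even if $\mu_\omega$ has no atom.
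\end{abstract}

\maketitle

\section{Introduction}

This paper describes how the lower and upper local dimensions vary together for the inverse of a random weak Gibbs measure.

We first fix the vocabulary. Let $\mu$ be a Borel probability measure on $[0,1]$. For $x\in\supp\mu$, let $\dl(\mu,x)$ and $\du(\mu,x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. Their level sets at $d\in\R$ are denoted by $\El(\mu,d)$ and $\Eu(\mu,d)$, and we put
\[
E(\mu,\alpha,\beta)=\El(\mu,\alpha)\cap\Eu(\mu,\beta),\qquad E(\mu,d)=E(\mu,d,d).
\]
The $L^q$-spectrum of $\mu$ is
\[
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B_i)^q}{\log r},
\]
where $\{B_i\}$ runs over the packings by closed balls of radius $r$ centered in $\supp\mu$. Write $g^*(d)=\inf_{q}(dq-g(q))$ for the Legendre transform of a function $g$. It is classical \cite{Ol,LN} that
\begin{equation}\label{general}
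\max\big(\dim_H\El(\mu,d),\dim_H\Eu(\mu,d)\big)\le\tau_\mu^*(d),
\end{equation}
where a set with a negative bound is empty. Following \cite{Y2}, we say that the \emph{multifractal formalism holds} for $\mu$ if $\dim_H\El(\mu,d)=\tau_\mu^*(d)$ for all $d\in\R$.

\begin{definition}
The \emph{inverse measure} of $\mu$ is the image $\nu$ of the Lebesgue measure on $[0,1]$ under $F_\mu:y\mapsto\mu([0,y])$. Equivalently, $F_\nu(x)=\sup\{y\in[0,1]:F_\mu(y)\le x\}$.
\end{definition}

Inverse measures were introduced in multifractal analysis by Mandelbrot and Riedi \cite{MR,RM}. Every gap in the support of $\mu$ produces an atom of $\nu$, and the lower local dimension of $\nu$ drops at points that are very close to atoms. Using heterogeneous ubiquity \cite{BS07}, Barral and Seuret \cite{BS09} proved the multifractal formalism for inverses of Gibbs measures on cookie-cutter sets. Yuan \cite{Y2} extended this to random weak Gibbs measures, and also found $\dim_H\Eu(\nu,d)$ and $\dim_HE(\nu,d)$. That theorem, the closest one to ours, assumes that the attractor is Lebesgue null and that the potential is negative in the mean.

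The two-parameter sets are well understood for the direct measures. For self-similar measures \cite{OW,BOS} and for random weak Gibbs measures \cite{Y1},
\begin{equation}\label{classical}
\dim_HE(\mu,\alpha,\beta)=\min(\tau_\mu^*(\alpha),\tau_\mu^*(\beta)),\qquad \dim_PE(\mu,\alpha,\beta)=\max_{[\alpha,\beta]}\tau_\mu^*
\end{equation}
whenever the set is not empty. For discrete inverse measures these dimensions do not seem to be known, even in the self-similar case.

We compute them in the model of \cite{Y2}, without the two assumptions just mentioned (Theorem~\ref{joint}). The Hausdorff dimension is not the minimum of the two one-parameter spectra. The reason is that a point can approach an atom only by following the code of an endpoint of a gap for a long time, and doing so affects the upper local dimension too. As a consequence we obtain the theorem of \cite{Y2} under a much weaker hypothesis, together with the packing spectra (Theorem~\ref{marginal}). An example shows that the remaining hypothesis cannot be omitted (Theorem~\ref{counter}).

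\section{Setting and main results}

The model is that of \cite{Y1,Y2}.

\subsection{Random subshifts and the random attractor}
Let $\sigma$ be an ergodic measure-preserving map of a complete probability space $(\Omega,\mathcal F,\PP)$. Let $l\ge1$ be an integer random variable with $\log l$ integrable and $\PP(l\ge2)>0$. Let $A(\omega)$ be a measurable $l(\omega)\times l(\sigma\omega)$ matrix of zeros and ones with no zero row or column. We assume that $A(\omega)\cdots A(\sigma^{M(\omega)-1}\omega)$ is positive for some finite random variable $M$.

The set $\Sigma_\omega$ consists of the sequences $\vl=v_0v_1\cdots$ such that $1\le v_k\le l(\sigma^k\omega)$ and $A_{v_k,v_{k+1}}(\sigma^k\omega)=1$ for all $k$. Their prefixes $\vl|_n$ of length $n$ form the set of words $\Sigma_{\omega,n}$, and $[v]$ is the cylinder of a word $v$. The shift $\Sigma_\omega\to\Sigma_{\sigma\omega}$ is denoted by $F$, and $S_n\Upsilon(\omega,\vl)=\sum_{i<n}\Upsilon(\sigma^i\omega,F^i\vl)$.

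For $1\le s\le l(\omega)$, let $g_\omega^s$ be a $C^1$ diffeomorphism from $[0,1]$ onto an interval $U_\omega^s\subset[0,1]$, depending measurably on $\omega$. The intervals $U^s_\omega$ have disjoint interiors. For $v\in\Sigma_{\omega,n}$ set
\[
g^v_\omega=g_\omega^{v_0}\circ\dots\circ g_{\sigma^{n-1}\omega}^{v_{n-1}},\qquad U_\omega^v=g_\omega^v([0,1]),\qquad X_\omega=\bigcap_n\bigcup_{v\in\Sigma_{\omega,n}}U_\omega^v .
\]
Call \emph{potential} a measurable function $\phi(\omega,s,y)$, $y\in U^s_\omega$, which is continuous in $y$ and such that $\sup_{s,y}|\phi(\omega,s,y)|$ is integrable. We assume that $\psi(\omega,s,y)=-\log|((g_\omega^s)^{-1})'(y)|$ is a potential and that the system contracts in the mean:
\[
c_\psi:=-\int\sup_{s,y}\psi(\omega,s,y)\,d\PP(\omega)>0 .
\]
The coding map $\pi_\omega:\Sigma_\omega\to X_\omega$ is then defined almost surely. We set $X_\omega^v=\pi_\omega([v])$ and $\Psi(\omega,\vl)=\psi(\omega,v_0,\pi_\omega\vl)$.

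\subsection{Random weak Gibbs measures}
Fix a potential $\phi$ and let $\Phi(\omega,\vl)=\phi(\omega,v_0,\pi_\omega\vl)$. For a linear combination $\Upsilon$ of $\Phi$ and $\Psi$, the pressure
\[
P(\Upsilon)=\lim_{n\to\infty}\frac1n\log\sum_{v\in\Sigma_{\omega,n}}\sup_{[v]}e^{S_n\Upsilon(\omega,\cdot)}
\]
exists and is constant almost surely. We normalize $\phi$ so that $P(\Phi)=0$.

Let $\mathcal L^\omega h(\vl)=\sum_{F\wl=\vl}e^{\Phi(\omega,\wl)}h(\wl)$. A \emph{random weak Gibbs measure} is a family of probability measures $\tmu_\omega$ on $\Sigma_\omega$ with $(\mathcal L^\omega)^*\tmu_{\sigma\omega}=\lambda(\omega)\tmu_\omega$ for some $\lambda(\omega)>0$. We put $\mu_\omega=\tmu_\omega\circ\pi_\omega^{-1}$ and let $\nu_\omega$ be its inverse measure. The only property of $\tmu_\omega$ that we use is the following one.

\begin{proposition}[{\cite[Proposition 3]{Y1}}]\label{wg}
Almost surely, uniformly in $v\in\Sigma_{\omega,n}$, $\vl\in[v]$ and $y\in[0,1]$,
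\[
\log\tmu_\omega([v])=S_n\Phi(\omega,\vl)+o(n),\qquad\log|(g_\omega^v)'(y)|=S_n\Psi(\omega,\vl)+o(n).
\]
\end{proposition}

\subsection{Main results}
The two further hypotheses of \cite{Y2}, which we do \emph{not} make, are
\begin{equation}\label{old}
\int\sup_{s,y}\phi(\omega,s,y)\,d\PP(\omega)<0\qquad\text{and}\qquad\mathrm{Leb}(X_\omega)=0\ \text{ a.s.}
\end{equation}
Thus $\mu_\omega$ may have atoms, and $\nu_\omega$ need not be discrete. Define
\[
\T(q)=\sup\{s\in\R:P(q\Psi-s\Phi)\le0\},\qquad f=\T^*,\qquad J=\{d\in\R:f(d)\ge0\}.
\]
We shall see that $J$ is a closed interval with endpoints $0<d_-\le d_+\le\infty$, and that $f=-\infty$ outside $J$. Under \eqref{old}, $\T(q)$ is the root $s$ of $P(q\Psi-s\Phi)=0$, and $J=[\T'(+\infty),\T'(-\infty)]$ is bounded. Let $t_0$ be the root of $P(t\Psi)=0$, which is $\dim_HX_\omega$ by Bowen's formula.

A \emph{gap} is a connected component of $[0,1]\setminus X_\omega$. A \emph{gap endpoint} is a point of $X_\omega$ lying in the closure of a gap. We use the convention $1/\infty=0$.

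\begin{proposition}\label{gamma}
Either $X_\omega=[0,1]$ almost surely, in which case we set $\gamma=\infty$, or $X_\omega$ has gaps almost surely. In the second case there is a constant $\gamma\in J\cup\{\infty\}$ such that, almost surely, $\mu_\omega$ has a local dimension at every gap endpoint and
\[
1/\gamma=\max\{\dim_{\rm loc}(\mu_\omega,y):y\text{ is a gap endpoint}\}.
\]
If there are gaps and $d_+<\infty$, then $\gamma<\infty$.
\end{proposition}

For $0\le\alpha\le\beta<\infty$, let
\[
\D(\alpha,\beta)=\Big\{d\in J\cap[\alpha,\beta]:\ 1-\frac\alpha d\le\frac{\beta-\alpha}{\gamma}\Big\}.
\]

\begin{theorem}\label{joint}
For $\PP$-a.e.\ $\omega$, the set $E(\nu_\omega,0,0)$ is the set of atoms of $\nu_\omega$, and the following holds for all other pairs $0\le\alpha\le\beta<\infty$. The set $E(\nu_\omega,\alpha,\beta)$ is nonempty if and only if $\beta\in J$ and $\D(\alpha,\beta)\ne\emptyset$, and in that case
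\begin{align*}
\dim_HE(\nu_\omega,\alpha,\beta)&=\min\Big\{f(\beta),\ \alpha\max_{d\in\D(\alpha,\beta)}\frac{f(d)}d\Big\},\\
\dim_PE(\nu_\omega,\alpha,\beta)&=\max_{\alpha\le d\le\beta}f(d).
\end{align*}
\end{theorem}

Set $\widetilde\T=\min(\T,0)$ if there are gaps, and $\widetilde\T=\T$ otherwise.

\begin{theorem}\label{marginal}
For $\PP$-a.e.\ $\omega$:
\begin{enumerate}
\item $\tau_{\nu_\omega}(q)=\widetilde\T(q)$ for all $q\ne0$, and also for $q=0$ if $d_+<\infty$.
\item If $\gamma<\infty$, or if there is no gap, the multifractal formalism holds for $\nu_\omega$.
\item For $d\in J$,
\[
\dim_HE(\nu_\omega,d)=\dim_PE(\nu_\omega,d)=\dim_H\Eu(\nu_\omega,d)=f(d),
\]
and $\dim_P\Eu(\nu_\omega,d)=\max_{d'\le d}f(d')$. The set $\Eu(\nu_\omega,0)$ consists of the atoms, and $\Eu(\nu_\omega,d)$ is empty for every other real $d$.
\item If $d_+<\infty$ and $\El(\nu_\omega,\alpha)\neq\emptyset$, then $\dim_P\El(\nu_\omega,\alpha)=\max_{d\ge\alpha}f(d)$.
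\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
There is an atomless weak Gibbs measure on the middle-third Cantor set whose inverse measure $\nu$ satisfies
$\dim_H\El(\nu,\alpha)\le0<\tau_\nu^*(\alpha)$ for all $\alpha\in(0,d_-)$.
\end{theorem}

\begin{remark}
(1) Under \eqref{old} we have $\gamma\le d_+<\infty$, so Theorem~\ref{marginal} contains the main theorem of \cite{Y2}. It also covers $C^1$ Cantor sets of positive measure such as Bowen's \cite{Bo}. It covers potentials with neutral orbits as well (see \cite{JR} for the direct measures in a non-uniformly expanding setting), provided that $\mu_\omega$ has positive local dimension at one gap endpoint.

(2) If $\gamma\le d_+<\infty$, the pairs $(\alpha,\beta)\ne(0,0)$ that occur fill the convex hull of
\[
(0,\gamma),\quad(d_-,d_-),\quad(d_+,d_+),\quad(0,d_+).
\]
The inequality defining $\D(\alpha,\beta)$ is automatic when $\beta\ge\gamma$. If $\gamma=\infty$, then $\D(\alpha,\beta)=J\cap\{\alpha\}$ and the formulas take the form \eqref{classical}, with $f$ in place of $\tau_\mu^*$.

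(3) The $L^q$-spectrum does not determine the joint spectrum. Take the maps $y/5$, $(y+2)/5$, $(y+4)/5$, with weights $(\frac15,\frac25,\frac25)$ or $(\frac25,\frac15,\frac25)$. Both choices give the same $\T$, with $d_-=1$ and $d_+=\log5/\log\frac52$. However, $\gamma=d_-$ for the first and $\gamma=d_+$ for the second. For $1<\beta<(1+d_+)/2$, the set $E(\nu,\frac12,\beta)$ has positive dimension in the first case and is empty in the second.

(4) If $d_+<\infty$, all local dimensions are finite and Theorem~\ref{joint} accounts for every point. If $d_+=\infty$, the upper local dimension can be infinite, and we do not compute the dimensions of the sets $E(\nu_\omega,\alpha,\infty)$.

(5) We use neither a ubiquity theorem nor approximation by H\"older potentials. Our lower bounds come from concatenating families of words, a method used for instance in \cite{FLW,Y1}. The covering of a ball by two adjacent cylinders in Lemma~\ref{balls} is close to an argument of Jaerisch and Sumi \cite{JS}. Exponents at extreme fixed points are known to play a role in a different question, the non-differentiability of devil's staircases \cite{Fa04,KS}.
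\end{remark}

Section~\ref{s:basic} collects basic estimates. Section~\ref{s:count} counts words with prescribed Birkhoff sums, and Section~\ref{s:gaps} studies the gap endpoints. The upper and lower bounds in Theorem~\ref{joint} are proved in Sections~\ref{s:upper} and~\ref{s:lower}. Sections~\ref{s:marg} and~\ref{s:counter} prove Theorems~\ref{marginal} and~\ref{counter}.

\section{Basic estimates and description of $\nu_\omega$}\label{s:basic}

From now on $\omega$ lies in a set of full probability and is often omitted. A term $o(m)$ is bounded in absolute value by a nondecreasing function of $m$ that is negligible compared with $m$. In Sections~\ref{s:basic} to~\ref{s:gaps}, the estimates on words are uniform in the words and in their initial position $n\le m$.

Write $\Sigma_{n,m}=\Sigma_{\sigma^n\omega,m-n}$ for the words occupying positions $n,\dots,m-1$. For $v\in\Sigma_{0,n}$ and $u\in\Sigma_{n,m}$ put
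\[
V(v)=(a(v),b(v))=(-\log\tmu([v]),-\log|U^v|),\qquad S(u)=-(S_{m-n}\Phi,S_{m-n}\Psi)(\sigma^n\omega,\underline u),
\]
where $\underline u$ is any point of $[u]$. The empty word has $V=0$.

Let $\var_k\Phi(\omega)$ be the largest oscillation of $\Phi(\omega,\cdot)$ on a cylinder of length $k$. Its integral tends to $0$ by dominated convergence. The ergodic theorem therefore gives $\sum_{i<m}\var_{m-i}\Phi(\sigma^i\omega)=o(m)$, and likewise for $\Psi$. So the choice of $\underline u$ affects $S(u)$ only by $o(m)$. By Proposition~\ref{wg} and the ergodic theorem, there is a constant $C$ such that
\begin{gather}
V(vu)=V(v)+S(u)+o(m)\qquad\text{if }vu\in\Sigma_{0,m},\label{add}\\
\|S(u)\|+\log\#\Sigma_{n,m}\le C(m-n)+o(m),\qquad b(v)\ge c_\psi n-o(n).\label{size}
\end{gather}
In particular $b(v)\asymp n$ for large $n$, and adding $o(n)$ letters to $v$ changes $V(v)$ by $o(n)$. Also, $v$ has $e^{o(n)}$ \emph{children}, that is, extensions by one letter.

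We shall use another consequence of the ergodic theorem:
\begin{equation}\label{return}
\text{if }\PP(\Omega')>0,\text{ then }\min\{k\ge n:\sigma^k\omega\in\Omega'\}=n+o(n).
\end{equation}

\begin{lemma}\label{join}
We have $P(0)>0$, and there are integers $\kappa(n)=o(n)$ with the following properties. Any letter at position $n-1$ can be joined by an admissible word to any letter at any position $\ge n+\kappa(n)$. Every $v\in\Sigma_{0,n}$ has at least three extensions of length $n+\kappa(n)$.
\end{lemma}

\begin{proof}
For large $L$, the event $\Omega'$ that $M\le L$ and $l\circ\sigma^j\ge2$ for some $j\in[L,2L)$ has positive probability. Suppose that $\sigma^k\omega\in\Omega'$. Then any letter at a position $\le k$ can be joined to any letter at a position $\ge k+L$, and each word of length $k+1$ has at least two extensions of length $k+2L$. Applying \eqref{return} twice gives $\kappa$. Since $\Omega'$ is visited with positive frequency, $P(0)>0$.
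\end{proof}

If $v$ ends at position $n-1$ and $u\in\Sigma_{n,m}$, we can overwrite the first $\kappa(n)$ letters of $u$ (all of them, if there are fewer) to get an admissible word $vu'$. We denote it by $v*u$. By \eqref{size}, $S(u')=S(u)+o(m)$, and the map $u\mapsto v*u$ is at most $e^{o(m)}$-to-one.

Order the words of length $n$ as the intervals $U^v$ are ordered from left to right. A \emph{middle extension} of $v$ is an extension of length $n+\kappa(n)$ that is neither the first nor the last. If $v'$ is one, then $X^v$ has points on both sides of $\inte U^{v'}$. Hence $X^v$ is not a singleton, and its diameter is $|X^v|=e^{-b(v)+o(n)}$.

Define the closed intervals
\[
I^v=\Big[\sum_{w<v}\tmu([w]),\ \sum_{w\le v}\tmu([w])\Big],\qquad|I^v|=e^{-a(v)}.
\]
They form nested tilings of $[0,1]$. Directly from the definitions, $F_\mu(\inte U^v)\subset I^v$ and $F_\mu^{-1}(\inte I^v)\subset U^v$. Therefore
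\begin{equation}\label{mass}
\nu(\inte I^v)\le e^{-b(v)}\le\nu(I^v).
\end{equation}

The endpoints of the intervals $I^v$ are called \emph{nodes}, and $\Xi$ is the countable set of nodes. A \emph{code} of $x\in[0,1]$ is a sequence $\vl$ such that $x\in I^{\vl|_n}$ for all $n$. A point outside $\Xi$ has exactly one code, whose prefixes we write $x|_n$. A node has one code for each of its sides in $[0,1]$.

\begin{lemma}\label{atoms}
The atoms of $\nu$ are the points $F_\mu(G)$, where $G$ is a gap, and $\nu(\{F_\mu(G)\})=|G|$. Each atom is a node. Each gap endpoint has a single preimage under $\pi$, and the codes of $F_\mu(G)$ are the preimages of the gap endpoints in $\overline G$. If $\pi(\vl)$ is a gap endpoint, then $\dim_{\rm loc}(\mu,\pi(\vl))=\lim a(\vl|_n)/b(\vl|_n)$ whenever this limit exists.
\end{lemma}

\begin{proof}
The first claim holds because $\supp\mu=X$ and $X$ has no isolated point. Since no $X^v$ is a singleton, a point with two preimages is accumulated by $X$ from both sides, so it is not a gap endpoint.

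Let $y=\pi(\vl)$ be the left endpoint of $G$; right endpoints are treated in the same way. For large $n$, the set $X^w$ lies in $[0,y]$ if $w\le\vl|_n$, and in $(y,1]$ otherwise. So $F_\mu(G)=\mu([0,y])$ is the right endpoint of $I^{\vl|_n}$. This identifies the codes. Finally, if $r$ is small and $|X^{\vl|_{n+1}}|\le r<|X^{\vl|_n}|$, then $\tmu([\vl|_{n+1}])\le\mu(B(y,r))\le\tmu([\vl|_n])$, which gives the last claim.
\end{proof}

\section{Counting words}\label{s:count}

For $\xi=(p,q)\in\R^2$ write $P(\xi)=P(p\Phi+q\Psi)$. This function is convex and Lipschitz. Let
\[
K=\{(a,b,h)\in\R^2\times[0,\infty):\ h-\xi\cdot(a,b)\le P(\xi)\text{ for all }\xi\}.
\]
This set is compact and convex. On $K$ we have $h\le a$, because $P(\Phi)=0$. We also have $b\ge c_\psi$, because $P(q\Psi)\le P(0)-qc_\psi$ for $q\ge0$.

\begin{lemma}\label{count}
\begin{enumerate}
\item Let $n_i\to\infty$ and $\emptyset\ne\mathcal W_i\subset\Sigma_{0,n_i}$. If $V/n_i\to(a,b)$ uniformly on $\mathcal W_i$ and $n_i^{-1}\log\#\mathcal W_i\to h$, then $(a,b,h)\in K$.
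\item There is a function $\eta(m)=o(m)$ such that, for all $(a,b,h)\in K$ and $n\le m$,
\begin{equation}\label{ld}
\#\{u\in\Sigma_{n,m}:\|S(u)-(m-n)(a,b)\|\le\eta(m)\}\ge e^{(m-n)h-\eta(m)}.
\end{equation}
\item $P(\xi)=\max_{K}(h-\xi\cdot(a,b))$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition of the pressure.

Let $Z_{n,m}(\xi)=\sum_{u\in\Sigma_{n,m}}e^{-\xi\cdot S(u)}$. Cutting words at position $n$ gives $Z_{0,m}\le e^{o(m)}Z_{0,n}Z_{n,m}$. The operation $*$ gives $Z_{0,n}Z_{n,m}\le e^{o(m)}Z_{0,m}$. So for each $\xi$,
\begin{equation}\label{Z}
\log Z_{n,m}(\xi)=(m-n)P(\xi)+o(m).
\end{equation}

Let $K'$ be the set of $(a,b,h)\in\R^3$ for which \eqref{ld} holds for all $n\le m$, with some function $\eta(m)=o(m)$ that may depend on the point. This set is closed, and it is stable under decreasing $h$. It is also convex: split $[n,m)$ into two intervals in the required proportion, and combine the two families of words with $*$. By \eqref{Z},
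\[
P'(\xi):=\sup_{K'}(h-\xi\cdot(a,b))\le P(\xi).
\]

Suppose that $P$ is differentiable at $\xi$, and put $(a,b)=-\nabla P(\xi)$. We use the standard tilting argument of large deviations. Give $u\in\Sigma_{n,m}$ the probability $e^{-\xi\cdot S(u)}/Z_{n,m}(\xi)$. Let $\varepsilon>0$ and let $\mathbf e$ be a unit vector. By Markov's inequality and \eqref{Z}, the probability that $\mathbf e\cdot(S(u)-(m-n)(a,b))>\varepsilon m$ is at most
\[
\exp\Big(-s\varepsilon m+(m-n)\big[P(\xi-s\mathbf e)-P(\xi)+s\mathbf e\cdot\nabla P(\xi)\big]+o(m)\Big)
\]
for each $s>0$. For small $s$ this tends to $0$, uniformly in $n$. So, for large $m$, the words with $\|S(u)-(m-n)(a,b)\|\le2\varepsilon m$ have total probability at least $1/2$. Each of them has probability at most
\[
\exp\big(-(m-n)(P(\xi)+\xi\cdot(a,b))+2\|\xi\|\varepsilon m+o(m)\big).
\]
Hence $(a,b,P(\xi)+\xi\cdot(a,b))\in K'$, and $P'(\xi)=P(\xi)$.

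The finite convex functions $P'$ and $P$ agree on a dense set, so they agree everywhere. By Fenchel duality, $K'$ is the set of all $(a,b,h)$ with $h-\xi\cdot(a,b)\le P(\xi)$ for all $\xi$. Thus $K=K'\cap\{h\ge0\}$. Compactness of $K$ allows us to choose a single $\eta$, which proves (2). The families in \eqref{ld} are nonempty, so $(a,b,h)\in K'$ implies $(a,b,0)\in K'$. This proves (3).
\end{proof}

The cone $\mathcal C=[0,\infty)\cdot K$ is closed. Let $H(\theta,\zeta)=\max\{h:(\theta,\zeta,h)\in\mathcal C\}$, with $\max\emptyset=-\infty$. This function is concave, upper semicontinuous and positively homogeneous, and $H(\theta,\zeta)\le\theta$.

Since $P(0)>0$, some point of $K$ has $a>0$, and such points are dense in $K$ by convexity. By Lemma~\ref{count}(3), the inequality $P(q\Psi-s\Phi)\le0$ is therefore equivalent to $H(1,d)\le qd-s$ for all $d$. So $\T=H(1,\cdot)^*$, and duality gives
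\begin{equation}\label{fH}
H(\theta,\theta d)=\theta f(d)\quad(\theta>0),\qquad\T=f^* .
\end{equation}
It follows that $J=\{b/a:(a,b,h)\in K,\ a>0\}$ is a closed interval with $d_->0$, that $0\le f\le1$ on $J$, and that $f=-\infty$ elsewhere. Moreover, $d_+<\infty$ if and only if $a>0$ on all of $K$, and
\[
t_0=\max_Kh/b=\max_{d\in J}f(d)/d>0 .
\]

All our upper bounds on dimensions come from the next lemma. Let $Q\subset\R^2$ be compact. We say that $x$ is \emph{$Q$-approximable} along an unbounded set of scales $t$ if, as $t\to\infty$ in this set, there are words $v$ such that
\begin{itemize}
\item $\dist(V(v)/t,Q)\to0$;
\item $x$ lies within $e^{-t+o(t)}$ of an endpoint of $I^{v'}$ for some child $v'$ of $v$.
\end{itemize}
The second condition holds in particular if $a(v)=t+o(t)$ and $\dist(x,I^v)\le e^{-t}$.

\begin{lemma}\label{cover}
The set of points that are $Q$-approximable along some sequence has Hausdorff dimension at most $\max_QH$, and is empty if $\max_QH=-\infty$. The set of points that are $Q$-approximable along all $t$ has packing dimension at most $\max_QH$.
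\end{lemma}

\begin{proof}
Let $s>\max_QH$. We claim that, for small $\varepsilon$ and large $t$, at most $e^{st}$ words satisfy $\dist(V(v)/t,Q)\le\varepsilon$.

These words have length $O(t)$. Sorting them by length and by the integer parts of $a(v)$ and $b(v)$ gives $O(t^3)$ classes. If the claim fails, we find $t_i\to\infty$ and nonempty classes $\mathcal W_i\subset\Sigma_{0,n_i}$ such that
\[
V/t_i\to(\theta,\zeta)\in Q\text{ on }\mathcal W_i,\qquad t_i^{-1}\log\#\mathcal W_i\to h\ge s,\qquad n_i/t_i\to\lambda .
\]
Then $(\theta,\zeta,h)\in\lambda K$, by Lemma~\ref{count}(1) if $\lambda>0$ and by \eqref{size} if $\lambda=0$. This contradicts $s>\max_QH$.

Taking $s<0$ settles the case $\max_QH=-\infty$. Otherwise, recall that each of the words has $e^{o(t)}$ children. For every large integer $t$ we get a union of at most $e^{(s+\varepsilon)t}$ intervals of length $e^{-(1-\varepsilon)t}$. A point of the first set lies in infinitely many of these unions, and a point of the second set lies in all but finitely many. Both bounds follow.
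\end{proof}

\section{The endpoints of the gaps}\label{s:gaps}

Call $\rl\in\Sigma_\omega$ \emph{extreme} if $\rl|_n$ is the first extension of $r_0$ of length $n$ for every $n\ge1$, or the last one for every $n\ge1$. The set $\mathcal E_\omega$ of extreme sequences has at most $2l(\omega)$ elements. Since the maps $g^s_\omega$ are monotone, $F\mathcal E_\omega\subset\mathcal E_{\sigma\omega}$. For the same reason, if $n<m$ and the intervals $I^{\vl|_{n+1}}$ and $I^{\vl|_m}$ have a common endpoint, then $v_n\cdots v_{m-1}$ is a prefix of an element of $\mathcal E_{\sigma^n\omega}$. In particular, every code of a node has an extreme tail.

\begin{lemma}\label{rays}
There is a non-random finite set $\mathcal V$, with $\mathcal V\times\{0\}\subset K$, such that almost surely every $\rl\in\mathcal E_{\sigma^n\omega}$, $n\ge0$, has a \emph{velocity} $V_*\in\mathcal V$ satisfying
\[
S(\rl|_{m-n})=(m-n)V_*+o(m)\qquad(m\ge n).
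\]
The error is uniform in $n$ and $\rl$.
\end{lemma}

\begin{proof}
Identify two elements of $\mathcal E_\omega$ if they eventually coincide, and let $N(\omega)$ be the number of classes. The shift induces an injection from the classes at $\omega$ to the classes at $\sigma\omega$. So $N\le N\circ\sigma$. By ergodicity $N$ is almost surely constant, and the injection is a bijection.

Number the classes measurably. The shift then defines a skew product on $\Omega\times\{1,\dots,N\}$ which permutes the second coordinate, and hence preserves the product of $\PP$ and the counting measure. The maximum of $S_n\Phi(\omega,\cdot)$ over the $i$-th class is an integrable subadditive sequence for this map. Within a class, the Birkhoff sums stay at bounded distance from each other. By Kingman's theorem, $S_n\Phi(\omega,\rl)/n$ converges for every $\rl\in\mathcal E_\omega$, and the same holds for $\Psi$. The finite set $\mathcal V$ of limits of $V(\rl|_n)/n$ is $\sigma$-invariant, hence non-random. Lemma~\ref{count}(1) shows that $\mathcal V\times\{0\}\subset K$.

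It remains to prove uniformity. Choose $L$ such that $\Omega'=\{\omega:\#F^L\mathcal E_\omega=N\}$ has positive probability. Let $k\ge n$ be the first time with $\sigma^k\omega\in\Omega'$. Then
\[
F^{k+L}\mathcal E_\omega\subset F^{k+L-n}\mathcal E_{\sigma^n\omega}\subset F^L\mathcal E_{\sigma^k\omega}.
\]
The first set has at least $N$ elements and the last has exactly $N$, so the three sets are equal. By \eqref{return}, every element of $\mathcal E_{\sigma^n\omega}$ thus agrees, from position $n+o(n)$ on, with one of the finitely many elements of $\mathcal E_\omega$. Now apply \eqref{add} and \eqref{size}.
\end{proof}

The velocity of a code of a node is defined as that of its extreme tails.

\begin{proof}[Proof of Proposition~\ref{gamma}]
Let $\mathcal V_g(\omega)\subset\mathcal V$ be the set of velocities of the codes of atoms of $\nu_\omega$. All events concerning gaps are measurable, since the gap endpoints are among the countably many points coded by a word followed by an extreme sequence.

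Suppose that $\pi_{\sigma^n\omega}(\wl)$ is an endpoint of a gap $G$ of $X_{\sigma^n\omega}$, and that $v\wl\in\Sigma_\omega$ with $|v|=n$. The interval $g^v(\inte G)$ lies in $\inte U^v$, and it misses $X^v\subset g^v(X_{\sigma^n\omega})$. Hence
\begin{equation}\label{pull}
g^v(\inte G)\text{ is contained in a gap of $X_\omega$ having $\pi_\omega(v\wl)$ as an endpoint.}
\end{equation}
Since $A(\omega)$ has no zero column, the case $n=1$ gives $\mathcal V_g(\sigma\omega)\subset\mathcal V_g(\omega)$. By ergodicity, $\mathcal V_g$ is non-random. It is empty exactly when there is no gap. By Lemma~\ref{atoms}, the proposition holds with
\begin{equation}\label{gam}
\gamma=\min\{b_*/a_*:(a_*,b_*)\in\mathcal V_g\}.\qedhere
\end{equation}
\end{proof}

If $\gamma<\infty$, we fix a velocity $V_\gamma\in\mathcal V_g$ at which this minimum is attained.

\begin{lemma}\label{big}
Assume $\gamma<\infty$. For every $v\in\Sigma_{0,n}$ there is an atom of $\nu$ of mass at least $e^{-b(v)-o(n)}$ having a code $\vl\in[v]$ such that
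\[
V(\vl|_m)=V(v)+(m-n)V_\gamma+o(m)\qquad(m\ge n).
\]
\end{lemma}

\begin{proof}
Let $\Omega'$ be the event that $X_\omega$ has a gap of length at least $1/L$ with an endpoint $\pi_\omega(\wl)$ such that $F^L\wl$ is extreme and has velocity $V_\gamma$. For large $L$ we have $\PP(\Omega')>0$.

Let $n'=n+o(n)$ be the first time after $n+\kappa(n)$ with $\sigma^{n'}\omega\in\Omega'$, and let $\wl$ be the corresponding sequence. Extend $v$ to a word $v'$ of length $n'$ such that $\vl=v'\wl$ is admissible. By \eqref{pull}, Proposition~\ref{wg} and Lemma~\ref{atoms}, $\vl$ is a code of an atom of mass at least $L^{-1}e^{-b(v')-o(n)}$, and $b(v')=b(v)+o(n)$. The estimate for $V(\vl|_m)$ follows from Lemma~\ref{rays}.
\end{proof}

\section{Pointwise behavior of $\nu_\omega$ and upper bounds}\label{s:upper}

Given a code $\vl$ of a point $x$, we write $a_n=a(\vl|_n)$ and $b_n=b(\vl|_n)$. Recall that $b_n\asymp n$, $a_n=O(n)$, and both sequences have increments $o(n)$. By Lemma~\ref{count}(1), every finite accumulation point of $b_n/a_n$ lies in $J$, and $\infty$ can be an accumulation point only if $d_+=\infty$.

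\begin{proposition}\label{point}
Let $x\in\supp\nu$.
\begin{enumerate}
\item If $x$ is a node but not an atom, then $\dl(\nu,x)=\du(\nu,x)$. The common value lies in $J\cup\{d_+\}$.
\item If $x\notin\Xi$, then $\dl(\nu,x)\le\liminf b_n/a_n$ and $\du(\nu,x)=\limsup b_n/a_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider one side of $x$, and let $(a_*,b_*)$ be the velocity of the code on that side. Suppose that $n$ is large and $e^{-a_{n+1}}\le r<e^{-a_n}$. By \eqref{mass}, the one-sided neighborhood of $x$ of length $r$ has mass between $e^{-b_{n+1}}$ and $e^{-b_n}$. If $a_*>0$, this mass is $r^{b_*/a_*+o(1)}$. If $a_*=0$, it is eventually smaller than any power of $r$; it even vanishes for small $r$ when $a_n$ is bounded. So the local dimension is the smallest of the one-sided exponents $b_*/a_*$.

(2) By \eqref{mass}, $\nu(B(x,e^{-a_n}))\ge e^{-b_n}$. Together with $b_{n+1}/b_n\to1$, this bounds the two local dimensions from above as claimed.

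Now assume that $\beta=\du(\nu,x)$ is finite, and set $\delta_n=b_n-\beta a_n$. Since $b_n\asymp n$, it is enough to prove that $\delta_n\le o(n)$.

Let $z_n$ be the endpoint of $I^{x|_n}$ nearest to $x$, choosing the left one in case of a tie. Then $z_n\to x$. Indeed, otherwise $x$ would lie in the interior of $\bigcap_nI^{x|_n}$, and this interior is $\nu$-null by \eqref{mass}. So $z_{n+1}\ne z_n$ for infinitely many $n$.

Consider such an $n$. If $z_n$ is an endpoint of $I^{x|_{n+1}}$, then $|x-z_n|\ge|I^{x|_{n+1}}|/2$. If not, the interval of a child of $x|_n$ lies between $z_n$ and $x$. In both cases $|x-z_n|\ge e^{-a_n-o(n)}$. The ball $B(x,|x-z_n|/2)$ lies in $\inte I^{x|_n}$, so its mass is at most $e^{-b_n}$. By the definition of $\beta$, we get $\delta_n\le o(n)$ at these times.

Let $n<m$ be two consecutive such times. Then $z_{n+1}=\dots=z_m$, so the letters of $x$ in positions $n,\dots,m-1$ follow an extreme sequence. By Lemma~\ref{rays}, there is a number $\lambda$ with $\delta_j=\delta_n+(j-n)\lambda+o(j)$ for $n\le j\le m$. Eliminating $\lambda$ gives
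\[
\delta_j=\frac{m-j}{m-n}\,\delta_n+\frac{j-n}{m-n}\,(\delta_m+o(m))+o(j).
\]
Since $(j-n)/(m-n)\le j/m$, the right-hand side is at most $o(j)$.
\end{proof}

The next lemma says that the mass of a ball is essentially that of a cylinder of comparable size, or that of a single atom.

\begin{lemma}\label{balls}
Fix $R>0$. Let $B$ be a closed ball of small radius $r=e^{-t}$, centered in $[0,1]$, with $\nu(B)\ge e^{-Rt}$. Then one of the following holds, with $o(t)$ independent of $B$.
\begin{enumerate}
\item[(a)] There is a word $w$ such that $I^w$ meets $B$, $a(w)=t+o(t)$ and $\nu(B)\le3e^{-b(w)}$.
\item[(b)] $B$ contains an atom $z$. Either $z\in\{0,1\}$, or $z$ is the common endpoint of the intervals of two children of a word $v$, and $B$ lies in the interior of the union of these two intervals. In the latter case $a(v)\le t$ and $\nu(B)\le e^{-b(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
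Any word $w$ with $\nu(B)\le3e^{-b(w)}$ has length $O(t)$. The intervals of its children therefore have length at least $e^{-a(w)-o(t)}$.

If $B$ contains $0$ or $1$, call this point $z$. Otherwise let $v$ be the longest word with $B\subset\inte I^v$; it exists by \eqref{mass}. Then $B$ contains the common endpoint $z$ of the intervals of two children of $v$. If one of these two intervals has length at most $2r$, then (a) holds with $w=v$. So we may assume that both are longer than $2r$.

If $z$ is an atom, (b) holds. If not, one of the two components $B'$ of $(B\cap[0,1])\setminus\{z\}$ carries at least half of the mass of $B$. Consider the words $w$ such that $I^w$ has $z$ as an endpoint, lies on the side of $B'$, and has length greater than $2r$. There is at least one. Each satisfies $B'\subset\inte I^w$, hence $\nu(B)\le2e^{-b(w)}$. The longest of them has a child whose interval has length at most $2r$, so it satisfies (a).
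\end{proof}

Let $x\in\El(\nu,\alpha)\setminus\Xi$, with $\alpha$ finite. Choose a sequence $t\to\infty$ along which $\nu(B(x,e^{-t}))=e^{-\alpha t+o(t)}$. After passing to a subsequence, the same alternative of Lemma~\ref{balls} occurs for all these balls. We say that $x$ is of \emph{type} (a) or (b) accordingly.

A point of type (a) is $\{1\}\times[0,\alpha]$-approximable. By Lemma~\ref{cover} and \eqref{fH}, such points exist only if $\alpha\ge d_-$, and they form a set of Hausdorff dimension at most $\max_{d\le\alpha}f(d)$.

For a point of type (b), we have $z\notin\{0,1\}$ for large $t$, and $v=x|_n$ with $n=n(t)\to\infty$. Moreover,
\begin{equation}\label{typeb}
z\in\partial I^{x|_{n+1}},\qquad|x-z|\le e^{-t},\qquad a_n\le t,\qquad b_n\le\alpha t+o(t).
\end{equation}

\begin{proof}[Proof of the upper bounds and of the emptiness statement in Theorem~\ref{joint}]
Atoms have local dimension $0$. By Proposition~\ref{point}, every other point has upper local dimension in $J\cup\{\infty\}$. This identifies $E(\nu,0,0)$, and shows that $\beta\in J$ is necessary for the other pairs. A node in $E(\nu,\alpha,\beta)$ forces $\alpha=\beta\in\D(\alpha,\beta)$. As $\Xi$ is countable, we need only consider $x\in E(\nu,\alpha,\beta)\setminus\Xi$.

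By Proposition~\ref{point}, the accumulation points of $b_n/a_n$ lie in $[\alpha,\beta]$ and include $\beta$. In particular $a_n\asymp n$ and $a_{n+1}/a_n\to1$. So $x$ is $\{(1,\beta)\}$-approximable along a sequence, and $\{1\}\times[\alpha,\beta]$-approximable along all $t$. Lemma~\ref{cover} gives
\[
\dim_HE(\nu,\alpha,\beta)\le f(\beta),\qquad\dim_PE(\nu,\alpha,\beta)\le\max_{[\alpha,\beta]}f .
\]

If there is a point of type (a), then $d_-\le\alpha\le\beta$, so $\alpha\in\D(\alpha,\beta)$. By concavity of $f$, these points form a set of dimension at most
\[
\min\Big(\max_{d\le\alpha}f(d),f(\beta)\Big)\le f(\alpha)\le\alpha\max_{d\in\D(\alpha,\beta)}f(d)/d .
\]

Let $x$ be of type (b). We may assume that $(a_n,b_n)/t\to(\theta,\zeta)$. Let $k>n$ be the last generation for which $z$ is an endpoint of $I^{x|_k}$. The interval of a child of $x|_k$ lies between $z$ and $x$, so $a_k+o(k)\ge t$. Since $a_n\le t$, there is $j\in[n,k]$ with $a_j=t+o(t)$.

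Up to generation $j$, the code of $x$ agrees with a code of the atom $z$, and this code is extreme from position $n$ on. By Lemma~\ref{rays} and \eqref{gam},
\[
a_j-a_n\le(b_j-b_n)/\gamma+o(t).
\]
Also $b_j\le\beta t+o(t)$. Therefore $x$ is $Q$-approximable, where
\[
Q=\Big\{(\theta,\zeta):\ 0\le\theta\le1,\ \ \alpha\theta\le\zeta\le\min(\alpha,\beta\theta),\ \ 1-\theta\le\frac{\beta-\zeta}\gamma\Big\}.
\]

Consider $(\theta,\zeta)\in Q$ with $H(\theta,\zeta)>-\infty$. If $\theta=0$, then $\zeta=0$, $H(\theta,\zeta)=0$ and $\gamma\le\beta$, so that $\beta\in\D(\alpha,\beta)$. If $\theta>0$, then $d=\zeta/\theta$ lies in $J\cap[\alpha,\beta]$, and $\theta\le\alpha/d\le1$. The affine function $\vartheta\mapsto(\beta-\vartheta d)/\gamma-(1-\vartheta)$ is nonnegative at $\theta$ and at $1$, hence also at $\alpha/d$. This says that $d\in\D(\alpha,\beta)$, and $H(\theta,\zeta)=\theta f(d)\le\alpha f(d)/d$.

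By Lemma~\ref{cover}, points of type (b) exist only if $\D(\alpha,\beta)\neq\emptyset$, and they form a set of dimension at most $\alpha\max_{\D(\alpha,\beta)}f(d)/d$.
\end{proof}

\section{Lower bounds}\label{s:lower}

Enlarge the function $\eta$ of Lemma~\ref{count} so that it is nondecreasing, at least $1$, still $o(m)$, and dominates $\kappa$ and the error terms in \eqref{add}, \eqref{size}, Lemma~\ref{big} and the operation $*$. Take $n_0$ large and set $n_{i+1}=n_i+\lceil\sqrt{n_i\eta(2n_i)}\,\rceil$. Then $n_{i+1}/n_i\to1$ and $\eta(n_{i+1})=o(n_{i+1}-n_i)$. Consequently
\begin{equation}\label{errors}
\sum_{j\le i}\eta(n_j)=o(n_i).
\end{equation}

Let $(\mathbf k_i)_{i\ge0}$ be a sequence in $K$ whose first coordinates are bounded below by a positive constant. Put
\[
(\bar a_i,\bar b_i,\bar h_i)=\sum_{j<i}(n_{j+1}-n_j)\,\mathbf k_j .
\]
Then $\bar a_i\asymp n_i$ and $\bar a_{i+1}/\bar a_i\to1$. If $\gamma<\infty$, we may also mark an infinite sequence of \emph{excursions} $[i_j,i_j')$, with $i_1<i_1'<i_2<\cdots$, on which $\mathbf k_i=(V_\gamma,0)$.

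\begin{proposition}\label{moran}
There is a Borel probability measure $\rho$ on $[0,1]$ such that, for $\rho$-a.e.\ $x$,
\begin{gather*}
\dl(\nu,x)=\min\Big(\liminf_i\frac{\bar b_i}{\bar a_i},\ \liminf_j\frac{\bar b_{i_j}}{\bar a_{i_j'}}\Big),\qquad\du(\nu,x)=\limsup_i\frac{\bar b_i}{\bar a_i},\\
\dl(\rho,x)\ge\liminf_i\frac{\bar h_i}{\bar a_i},\qquad\du(\rho,x)\ge\limsup_i\frac{\bar h_i}{\bar a_i}.
\end{gather*}
The second term in the minimum is omitted if no excursion is marked.
\end{proposition}

\begin{proof}
Call $i$ \emph{free} unless $i_j<i<i'_j$ for some $j$. We select words of lengths $n_i$ inductively and give them masses, starting from one word of length $n_0$ with mass $1$. Let $v$ be a selected word of length $n_i$, with $i$ free, and let $v'$ be a middle extension of $v$.
\begin{itemize}
\item If $i$ is not one of the $i_j$, take the family of words $u\in\Sigma_{|v'|,n_{i+1}}$ given by \eqref{ld} for $\mathbf k_i$. Select the words $v'*u$, and share the mass of $v$ equally among them. There are at least $\exp(\bar h_{i+1}-\bar h_i-O(\eta(n_{i+1})))$ distinct ones.
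\item If $i=i_j$, apply Lemma~\ref{big} to $v'$. Select the prefixes of the resulting code of lengths $n_{i+1},\dots,n_{i_j'}$, and give each of them the mass of $v$.
\end{itemize}
By \eqref{add} and \eqref{errors}, every selected word $v$ of length $n_i$ satisfies
\begin{equation}\label{sel}
V(v)=(\bar a_i,\bar b_i)+o(n_i),\qquad\text{mass of }v\le e^{-\bar h_i+o(n_i)}.
\end{equation}

The intervals along each infinite branch of selected words shrink to a point $x$, which lies in $\supp\nu$ by \eqref{mass}. Let $\rho$ be the image of the mass distribution under this map. Then $\rho(\inte I^v)$ is at most the mass of $v$. Because of the middle extensions,
\begin{equation}\label{central}
\dist(x,\partial I^{x|_{n_i}})\ge e^{-\bar a_i-o(n_i)}\qquad\text{for every free }i .
\end{equation}
In particular $x\notin\Xi$.

By \eqref{sel}, the sequences $b_n/a_n$ and $\bar b_i/\bar a_i$ have the same accumulation points. Proposition~\ref{point} then gives the value of $\du(\nu,x)$, and shows that $\dl(\nu,x)\le\liminf\bar b_i/\bar a_i$. The interval of generation $n_{i'_j}$ containing $x$ also contains an atom of mass at least $e^{-\bar b_{i_j}-o(n_{i_j})}$. Hence $\dl(\nu,x)\le\liminf\bar b_{i_j}/\bar a_{i_j'}$.

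For the remaining inequalities, fix $\varepsilon\in(0,1)$ and let $t$ be large. Let $i$ be the last index with $\bar a_i\le(1-\varepsilon)t$, and let $i^\circ$ be the last free index not exceeding $i$. By \eqref{central}, the ball $B=B(x,e^{-t})$ lies in $\inte I^{x|_{n_{i^\circ}}}$. Since $\bar h$ is constant during excursions,
\[
\nu(B)\le e^{-\bar b_{i^\circ}+o(t)},\qquad\rho(B)\le e^{-\bar h_i+o(t)},\qquad\bar a_i=(1-\varepsilon)t+o(t).
\]
The ratio $\bar b_{i^\circ}/\bar a_i$ equals $\bar b_i/\bar a_i$ if $i$ is free, and is at least $\bar b_{i_j}/\bar a_{i_j'}$ if $i_j<i<i_j'$. Every large index $i$ arises from some $t$. Letting $t\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{joint}]
Assume that $\beta\in J$ and $\D(\alpha,\beta)\ne\emptyset$. Let $d$ maximize $f(d)/d$ on $\D(\alpha,\beta)$, and let $d'$ maximize $f$ on $[\alpha,\beta]$. Set $\theta=\alpha/d$. If $\theta<1$, the definition of $\D$ shows that $\gamma<\infty$ and
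\[
\alpha\le\alpha+(1-\theta)\gamma\le\beta .
\]
For $c\in J$, use \eqref{fH} to choose $\mathbf k(c)\in K$ which is a positive multiple of $(1,c,f(c))$.

We build the sequence $(\mathbf k_i)$ in cycles. In the $j$-th cycle we use $\mathbf k(\beta)$, then $\mathbf k(d')$, then $\mathbf k(d)$, each until $\bar a$ has been multiplied by at least $j+1$. If $\theta<1$, the cycle ends with an excursion. It stops as soon as $\bar a$ has been multiplied by at least $1/\theta$, or by at least $j+1$ if $\theta=0$.

As $j\to\infty$, the values of $(\bar b_i/\bar a_i,\bar h_i/\bar a_i)$ at the ends of these phases tend respectively to
\[
(\beta,f(\beta)),\qquad(d',f(d')),\qquad(d,f(d)),\qquad(\alpha+(1-\theta)\gamma,\theta f(d)),
\]
the last point being present only if $\theta<1$. Within a phase, the pair moves along a line segment. Hence
\begin{gather*}
\limsup\bar b_i/\bar a_i=\beta,\qquad\liminf\bar b_i/\bar a_i\ge\alpha,\\
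\liminf\bar h_i/\bar a_i\ge\min(f(\beta),\theta f(d)),\qquad\limsup\bar h_i/\bar a_i\ge f(d').
\end{gather*}
If $\theta=1$, then $\liminf\bar b_i/\bar a_i=d=\alpha$. If $\theta<1$, then $\bar b_{i_j}/\bar a_{i'_j}\to\theta d=\alpha$.

In both cases, the measure $\rho$ of Proposition~\ref{moran} is carried by $E(\nu,\alpha,\beta)$, which is therefore nonempty. By the mass distribution principle \cite[Proposition 2.3]{Fa}, this set has Hausdorff dimension at least $\min(f(\beta),\alpha f(d)/d)$ and packing dimension at least $f(d')$.
\end{proof}

\section{The $L^q$-spectrum and the one-parameter level sets}\label{s:marg}

\begin{proof}[Proof of Theorem~\ref{marginal}]
(3) The description of $\Eu(\nu,d)$ for $d\notin J$ follows from Proposition~\ref{point}. Let $d\in J$. By the same proposition, a point of $\Eu(\nu,d)\setminus\Xi$ is $\{(1,d)\}$-approximable along a sequence, and $\{1\}\times[0,d]$-approximable along all $t$. Lemma~\ref{cover} gives the upper bounds for $\Eu(\nu,d)$. The other claims follow from Theorem~\ref{joint}, applied to the pairs $(d',d)$ with $d'\in J$ and $d'\le d$; note that $d'\in\D(d',d)$.

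(4) A point of $\El(\nu,\alpha)\setminus\Xi$ is $\{1\}\times[\alpha,d_+]$-approximable along all $t$, which gives the upper bound. The set $\D(\alpha,\beta)$ increases with $\beta$, and $\D(0,d_+)\neq\emptyset$ if there are atoms. So $E(\nu,\alpha,d_+)$ is nonempty whenever $\El(\nu,\alpha)$ is, and Theorem~\ref{joint} gives the lower bound.

(1) By (3) and \eqref{general}, we have $\tau_\nu(q)\le qd-f(d)$ for all $d\in J$. Hence $\tau_\nu\le\T$. If there is an atom, then also $\tau_\nu\le0$. So $\tau_\nu\le\widetilde\T$.

For the converse, we may assume that $s=\widetilde\T(q)$ is finite. Then $P(q\Psi-s\Phi)\le0$, so for each constant $C'$,
\begin{equation}\label{sum}
\sum_{|w|\le C't}e^{sa(w)-qb(w)}\le e^{o(t)}.
\end{equation}
Consider a packing by balls of radius $e^{-t}$. We must show that $\sum\nu(B)^q\le e^{-st+o(t)}$.

Let $q>0$. There are $O(e^t)$ balls, so those of mass less than $e^{-Rt}$ can be discarded if $R$ is large. We apply Lemma~\ref{balls} to the others; all the words that arise have length $O(t)$.
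\begin{itemize}
\item In case (a), each word $w$ serves at most $e^{o(t)}$ balls, and $\nu(B)^q\le e^{-st+o(t)}e^{sa(w)-qb(w)}$.
\item Case (b) occurs only if there are gaps, and then $s\le0$. The balls containing $0$ or $1$ contribute at most $2\le 2e^{-st}$. Each word $v$ has $e^{o(t)}$ children, so it serves at most $e^{o(t)}$ balls. Since $a(v)\le t$, we have $\nu(B)^q\le e^{-st}e^{sa(v)-qb(v)}$.
\end{itemize}
Summing and using \eqref{sum} gives the bound.

Let $q\le0$ and $d_+<\infty$. By Lemma~\ref{count}(1), $a(w)\asymp|w|$ for long words. So each ball contains an interval $I^w$ with $a(w)=t+o(t)$, and distinct balls give distinct words. By \eqref{mass}, $\nu(B)^q\le e^{-qb(w)}$, and \eqref{sum} applies again. Finally, if $q<0$ and $d_+=\infty$, then $\T(q)=-\infty$ and there is nothing to prove.

(2) First, $\tau_\nu^*=\widetilde\T^*$. Indeed, the two functions $\tau_\nu$ and $\widetilde\T$ can differ only at $q=0$, when $d_+=\infty$. In that case both are nondecreasing and equal to $-\infty$ for $q<0$, so their transforms are infima over $q>0$.

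Without gaps, $\tau_\nu^*=f$. With gaps, $\tau_\nu^*$ is the least concave majorant of $f$ that is nonnegative at $0$. So, if $d_0\in J$ satisfies $f(d_0)=t_0d_0$, then
\begin{equation}\label{linear}
\tau_\nu^*(\alpha)=t_0\alpha\ \text{ for }0\le\alpha\le d_0,\qquad\tau_\nu^*(\alpha)=f(\alpha)\ \text{ for all other }\alpha .
\end{equation}
By \eqref{general} and (3), it only remains to bound $\dim_H\El(\nu,\alpha)$ from below when $\gamma<\infty$ and $0\le\alpha<d_0$. Put $\theta=\alpha/d_0$ and
\[
\beta=\max(d_0,\ \theta d_0+(1-\theta)\gamma)\in J .
\]
Then $d_0\in\D(\alpha,\beta)$. Since $f$ is concave and $f(\gamma)\ge0$, we have $f(\beta)\ge\theta f(d_0)=t_0\alpha$. Theorem~\ref{joint} gives $\dim_HE(\nu,\alpha,\beta)=t_0\alpha$.
\end{proof}

\section{Failure of the formalism when $\gamma=\infty$}\label{s:counter}

We prove Theorem~\ref{counter}. The space $\Omega$ is a point, the subshift is the full shift on two letters, and the maps are $y/3$ and $(y+2)/3$. Thus $b(v)=|v|\log3$. A \emph{run} is a maximal block of equal letters. As in Hofbauer's examples \cite{Ho}, the potential depends on run lengths. Here we arrange that a long run is almost always followed by a much longer one.

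For integers $k,k'\ge1$ put
\begin{gather*}
m_k=\frac1{k(k+1)},\qquad c(k,k')=\max\big(\sqrt k-\sqrt{k'/8},\,0\big),\qquad Z_k=\sum_{k'}m_{k'}e^{-c(k,k')}\ge\frac1{8k},\\
p(k,k')=m_{k'}e^{-c(k,k')}/Z_k,\qquad W(k,k')=m_ke^{-c(k,k')}/Z_k .
\end{gather*}
We also set $c(k,\infty)=0$ and $W(0,\cdot)=1$. Under $\tmu$, the first letter is uniform, and the run lengths form an independent Markov chain with initial law $(m_k)$ and transition probabilities $p$. We have
\begin{equation}\label{trans}
p(k,k')\le8ke^{-\sqrt k/2}\ \text{ if }k'\le2k,\qquad p(k,k')\le2/k\ \text{ if }k'>2k .
\end{equation}
It follows that $\sup p<1$. Since all runs are almost surely finite, $\tmu$ has no atom.

Let $\Phi=0$ at the two constant sequences. At a sequence whose first two runs have lengths $k<\infty$ and $k'\le\infty$, let
\[
\Phi=\log\frac{W(k,k')}{W(k-1,k')}.
\]
This depends only on $k$ and $\min(k',8k)$. It tends to $0$ as $k\to\infty$, uniformly in $k'$, because $|c(k,k')-c(k-1,k')|\le\sqrt k-\sqrt{k-1}$. So $\Phi$ is continuous, and it extends from the Cantor set to a potential $\phi$.

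The probability of a given first letter and given first run lengths $k_1,\dots,k_j$ is
\[
\tfrac12W(k_1,k_2)\cdots W(k_{j-1},k_j)\,m_{k_j}.
\]
Hence $\tmu([sv])=\int_{[v]}e^{\Phi(s\vl)}\,d\tmu(\vl)$ for every letter $s$ and word $v$. Thus $\mathcal L^*\tmu=\tmu$ and $P(\Phi)=0$, so $\tmu$ is a weak Gibbs measure. The codes of gap endpoints are eventually constant, so $\gamma=\infty$. The proof of \eqref{linear} did not use $\gamma<\infty$, and it gives $\tau_\nu^*(\alpha)=t_0\alpha>0$ for $0<\alpha<d_-$.

For an integer $C\ge1$, call a word of length $N$ \emph{$C$-sparse} if it has at most $C\log N$ runs. There are $e^{O(\log^2N)}$ such words. Let $Y_C$ be the set of points which, for infinitely many $N$, lie within $e^{-\sqrt N/C}$ of $\partial I^w$ for some $C$-sparse word $w$ of length $N$. Then $Y_C$ has zero Hausdorff measure in every positive dimension. It is therefore enough to show that $\El(\nu,\alpha)\subset\bigcup_CY_C$ for $0<\alpha<d_-$.

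Let $x\in\El(\nu,\alpha)$. By Proposition~\ref{point}, $x$ is not a node, so all the runs of its code are finite. As $\alpha<d_-$, the point $x$ is of type (b), and \eqref{typeb} holds for infinitely many $n$. For these $n$ we have $n=O(t)$. Since $b\ge d_-a$ on $K$, Lemma~\ref{count}(1) gives $a_n\le(\alpha/d_-)t+o(t)$.

The code of $z$ on the side of $x$ has the form $(x|_n)s\bar s\bar s\cdots$, where $\bar s$ is the letter other than $s$. The code of $x$ begins with $(x|_n)s\bar s^{\,k}s$ for some $k\ge0$. The interval of the word $(x|_n)s\bar s^{\,k+1}$ lies between $x$ and $z$. Therefore
\[
e^{-t}\ge\tmu\big([(x|_n)s\bar s^{\,k+1}]\big)\ge e^{-a_n-o(n)}\,\tmu\big([\bar s^{\,k+1}]\big)=\frac{e^{-a_n-o(n)}}{2(k+1)} .
\]
This gives $\log(k+1)\ge(1-\alpha/d_-)t-o(t)$. So the code of $x$ contains infinitely many \emph{long} runs, meaning runs of length $k$ that start at a position $O(\log k)$. We distinguish two cases.

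\smallskip\noindent\textbf{Case 1: eventually, each run is more than twice as long as the previous one.} Then all long prefixes of the code are $C$-sparse for some $C$. By \eqref{typeb}, $x$ lies within $e^{-t}$ of $\partial I^{x|_{n+1}}$, with $n=O(t)$, for infinitely many $n$. So $x\in Y_C$ for large $C$.

\smallskip\noindent\textbf{Case 2: this doubling fails infinitely often.} Start from a long run, and move on to the first run (possibly the same one) whose length $k$ is followed by a length $k'\le2k$. Let $w$ be the prefix of the code of $x$ that ends one letter after the run of length $k'$. Between the long run and the run of length $k$, the lengths more than double at each step. So $w$ has $O(\log k)$ runs, and $k\le|w|=O(k)$. By \eqref{trans},
\[
|I^w|\le p(k,k')\le8ke^{-\sqrt k/2}.
\]
This happens for arbitrarily large $k$, so again $x\in Y_C$ for large $C$.

\smallskip
This proves Theorem~\ref{counter}.\qed

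\end{document}
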